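\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathbf H}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\limone}{{\varprojlim}^1}
\newcommand{\hd}[1]{\par\bigskip\noindent\textbf{#1}\ }

\title{A spectral sequence for Iwasawa adjoints\\ with unrestricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this paper is to free Jannsen's spectral sequence for Iwasawa adjoints from the assumption that only finitely many primes may ramify, so that it applies, for instance, to absolute Galois groups. In general one of its terms has to be modified, and we also determine when this is necessary.

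Let $p$ be a prime, $k$ a number field, and $S$ an \textbf{arbitrary} set of primes of $k$ which includes those dividing $p\infty$. Write $k_S$ for the maximal extension of $k$ unramified outside $S$, and put $G_S=\Gal(k_S/k)$ and $G_S(k')=\Gal(k_S/k')$. Let $k_\infty\subseteq k_S$ be Galois over $k$ with group $\G$, and put $G_{\infty,S}=G_S(k_\infty)$ and $\Lambda=\Z_p[[\G]]$. Let $A\cong(\Q_p/\Z_p)^r$, $r\geq1$, be a discrete $G_S$-module, $T$ its Tate module, and $V=T\otimes\Q_p$. Both $k_\infty$ and $A$ may be ramified at infinitely many primes. We want to compare the $\Lambda$-modules
$$
X_j=H^j(G_{\infty,S},A)^\vee\qquad\text{and}\qquad
\HH^n=\varprojlim_{k',m}H^n(G_S(k'),A[p^m]).
$$
Here $\vee$ is the Pontrjagin dual, and the limit over the finite subextensions $k'$ of $k_\infty/k$ is formed with corestrictions.

Exhaust $k_\infty$ by finite Galois extensions $k=k_1\subseteq k_2\subseteq\cdots$ of $k$, and let $\Lambda_n=\Z/p^n[\Gal(k_n/k)]$. For a compact $\Lambda$-module $X$ consider
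$$
E^i(X)=\Ext^i_\Lambda(X,\Lambda),\qquad
\bar E^i(X)=\varprojlim_n\Ext^i_\Lambda(X,\Lambda_n),
$$
with Ext taken in the category of compact modules. The $E^i(X)$ are the Iwasawa adjoints. If $R_\bullet\to X$ is a projective resolution, then $\bar E^i(X)$ is the module of cocycles in $\Hom(R_i,\Lambda)=\varprojlim\Hom(R_i,\Lambda_n)$ modulo the closure of the coboundaries. So it is the largest Hausdorff quotient of $E^i(X)$.

\hd{Examples} (a) One always has $\bar E^0=E^0$. If $\G$ is a $p$-adic Lie group, so that $\Lambda$ is noetherian, and $X$ is finitely generated, then $\bar E^i(X)=E^i(X)$ for all $i$.

(b) Let $\G=1$ and $X=\prod_n\Z/p^n$. Then $E^1(X)$ is the cokernel of $(x_n)\mapsto(p^nx_n)$ on null sequences in $\Z_p$. The sequence $(p^n)$ is nonzero in $E^1(X)$ and zero in $\bar E^1(X)$.

\medskip
For all $S$ and $\G$, Jannsen's construction (\cite{Ja2}, Thm.~11) gives a spectral sequence
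\begin{equation}\label{ss}
E^i(X_j)\Rightarrow H^{i+j}(G_S,\Lambda\otimes T)
\end{equation}
converging to continuous cohomology, and there are natural maps
\begin{equation}\label{ab}
H^n(G_S,\Lambda\otimes T)\xrightarrow{\ \alpha\ }\varprojlim_{k'}H^n(G_S(k'),T)\xrightarrow{\ \beta\ }\HH^n .
\end{equation}
His main theorem (\cite{Ja2}, Thm.~1) says that for \emph{finite} $S$ and a $p$-adic Lie group $\G$ the maps $\alpha$ and $\beta$ are bijective and all terms are finitely generated. This result and the related duality theorems have been extended to larger coefficient rings by Nekov\'a\v r \cite{Ne}, Fukaya and Kato \cite{FK}, Lim and Sharifi \cite{LS}, and Thomas and Venjakob \cite{TV}. Closest to our subject is a theorem of Vauclair (\cite{Va}, Thm.~6.4). It admits infinite $S$, but then the cohomology of each layer is replaced by its derived $\Z_p$-bidual, and the limit by a derived limit.

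We keep the groups $\HH^n$ themselves. For the finer statements we assume any \emph{one} of the following conditions.
\begin{itemize}
\item[\textbf{R.1}] Only finitely many primes ramify in $k_\infty(A)/k$.
\item[\textbf{R.2}] $k_\infty$ contains the cyclotomic $\Z_p$-extension $k_{cyc}$ of $k$.
\item[\textbf{R.3}] $S$ has Dirichlet density one.
\end{itemize}
Thus R.1 covers every pair $(k_\infty,A)$ of Jannsen's theorem with every $S$, and R.3 covers absolute Galois groups with every $k_\infty$ and $A$. Our main result is as follows.

\hd{Theorem 1} {\itshape Let $\G$ be a $p$-adic Lie group of dimension $d$, and let $S$ and $A$ be arbitrary.

{\rm(a)} There is a spectral sequence of $\Lambda$-modules with
$$
E_2^{1,1}=\bar E^1(X_1),\qquad E_2^{i,j}=E^i(X_j)\ \text{ for }(i,j)\neq(1,1).
$$
If $d\neq1,2$, or more generally if $E^2(X_0)=0$, it converges to $\HH^{i+j}$.

{\rm(b)} For $d=1,2$ the $E_\infty^{i,j}$ are still the graded pieces of filtrations on the $\HH^{i+j}$, except that $E_\infty^{2,0}$ has to be replaced by a quotient $E_\infty^{2,0}/D$. The module $D$ is finite for $d=1$ and finitely generated over $\Z_p$ for $d=2$. In both dimensions it can be nonzero, even when R.1, R.2 and R.3 all hold.

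{\rm(c)} If one of R.1--R.3 holds, then $E_2^{i,j}=\bar E^i(X_j)$ for all $i,j$, and this module is finitely generated for $(i,j)\neq(0,1),(1,1),(0,2)$.}

\bigskip
Whether the modification is needed depends on the way in which the Frobenius elements of $S$ accumulate. For a $p$-adic Lie group $\G$, choose a finite extension $k_0\subseteq k_\infty$ of $k$ such that $\Gal(k_\infty/k_0)$ is a torsion-free pro-$p$ group. For $g\in G_S(k_0)$ put
$$
\delta(g)=\dim V(-1)^g\ \text{ if }g\in G_{\infty,S},\qquad \delta(g)=0\ \text{ otherwise}.
$$
A Frobenius element at a finite prime is any element of a decomposition group which induces the Frobenius of the residue field. A \emph{Frobenius sequence} is a convergent sequence $(F_\nu)$ in $G_S(k_0)$ of Frobenius elements at pairwise distinct primes of $k_0$ above $S$.

\hd{Theorem 2} {\itshape Let $\G$ be a $p$-adic Lie group and assume one of R.1--R.3. The following are equivalent.
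\begin{itemize}
\item[\rm(i)] The maps $\alpha$ and $\beta$ are bijective in all degrees, so that \eqref{ss} converges to $\HH^{i+j}$.
\item[\rm(ii)] $E^1(X_1)=\bar E^1(X_1)$.
\item[\rm(iii)] For every Frobenius sequence $F_\nu\to g$ one has $\delta(F_\nu)=\delta(g)$ for almost all $\nu$.
\end{itemize}
If none of R.1--R.3 is assumed, {\rm(iii)} does not imply {\rm(i)}.}

\bigskip
For finite $S$ condition (iii) is empty, and we recover Jannsen's spectral sequence. The middle term of \eqref{ab} can serve as the abutment in many more cases.

\hd{Theorem 3} {\itshape {\rm(a)} Suppose that at almost all $v\in S$ the module $A$ is unramified and no eigenvalue of Frobenius on $V(-1)$ is a root of unity. Then $\alpha$ is bijective for every Galois subextension $k_\infty$ of $k_S/k$, whether or not $\G$ is a Lie group.

{\rm(b)} Let $\G$ be a $p$-adic Lie group and assume R.1. Let $\Sigma$ be the set of primes $v\nmid p\infty$ of $k_0$ above $S$ which are unramified in $k_\infty(A)$, do not split completely in $k_\infty$, and whose Frobenius has the eigenvalue $1$ on $V(-1)$. Then $\alpha$ is bijective in all degrees if and only if there is a finite subextension of $k_\infty/k_0$ in which no prime of $\Sigma$ splits completely.}

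\bigskip
We do not know whether Theorem 1(c) holds without any of R.1--R.3. The theorems are proved in Section 3, and the counterexamples which they announce are given in Section 4.

\section{Some consequences}

We first spell out what the theorems say in concrete cases. We use the following result of Jannsen (\cite{Ja1}, Cor.~2.6; \cite{Ja2}, Lemma 5). If $\G$ is a $p$-adic Lie group of dimension $d$ and $X$ is finitely generated over $\Z_p$, as $X_0$ is, then
\begin{equation}\label{van}
\begin{gathered}
E^i(X)=0\ \text{ for }i\neq d,d+1,\\
E^d(X)\text{ is finitely generated over }\Z_p,\qquad E^{d+1}(X)\text{ is finite}.
\end{gathered}
\end{equation}

\hd{Corollary 4} {\itshape Let $\G$ be a $p$-adic Lie group, and suppose that $d\geq4$ or $X_0=0$. For all $S$ one has $\HH^1\cong E^0(X_1)$ and an exact sequence}
$$
0\to\bar E^1(X_1)\to\HH^2\to E^0(X_2)\to E^2(X_1).
$$

\noindent\textbf{Proof} In Theorem 1(a) we have $E_2^{i,0}=0$ for $i\leq3$.

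\hd{Corollary 5} {\itshape Let $k_\infty\supseteq k(\mu_{p^\infty})$ be a $p$-adic Lie extension of $k$ of dimension $\geq3$, with any ramification. Let $\mathcal X$ be the Galois group of the maximal abelian pro-$p$ extension of $k_\infty$. Then $E^0(\mathcal X(-1))\cong\varprojlim_{k',m}k'^\times/p^m$, there is an exact sequence
$$
0\to\varprojlim_{k'}T_p\Br(k')\to\bar E^1(\mathcal X(-1))\to E^3(\Z_p(-1))\to0,
$$
and $E^i(\mathcal X(-1))\cong E^{i+2}(\Z_p(-1))$ for $i\geq2$.}

\hd{Proof} Take $A=\mu_{p^\infty}$ and let $S$ consist of all primes. Then $X_1=\mathcal X(-1)$, and $X_j=0$ for $j\geq2$ because $cd_p\,k_\infty\leq1$. Kummer theory computes $\HH^1$ and $\HH^2$. Finally $\HH^n=0$ for $n\geq3$, since the large layers $k'$ are totally imaginary.

\hd{Corollary 6} {\itshape Let $\G$ be an infinite $p$-adic Lie group.

{\rm(a)} If $S$ has density one, the conditions of Theorem 2 fail for every $A$.

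{\rm(b)} Assume R.1, and let $\G$ be torsion-free and pro-$p$. The conditions hold if, for some $n$, only finitely many primes of $S$ split completely in $k_n$. In particular they hold for sets $S$ of density arbitrarily close to one.}

\hd{Proof} (a) By Chebotarev's theorem there is a Frobenius sequence outside $G_{\infty,S}$ with limit $1$. Then $\delta(F_\nu)=0$ and $\delta(1)=r$. (b) Take $k_0=k$. Almost all members of a Frobenius sequence, and its limit, are nontrivial on $k_n$, so $\delta$ vanishes on them.

\hd{Remark} Density alone does not decide the matter. Let $p>2$, $k=\Q$, $k_\infty=\Q_{cyc}$ and $A=\Q_p/\Z_p$. Then $\delta(g)\neq0$ exactly when $g$ fixes $\mu_{p^\infty}$. So the conditions of Theorem 2 hold if and only if the prime numbers in $S$ do not accumulate $p$-adically at $1$.

\hd{Corollary 7} {\itshape Let $V=H^a(Y_{\bar k},\Q_p(b))$, where $Y/k$ is smooth and projective with good reduction outside $S$, and $a\neq2b-2$. For every Galois subextension $k_\infty$ of $k_S/k$ there is a spectral sequence
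$$
E^i(X_j)\Rightarrow\varprojlim_{k'}H^{i+j}(G_S(k'),T).
$$
This applies to $A=\Q_p/\Z_p$ and to the $p$-power torsion of abelian varieties.}

\hd{Proof} By Deligne's theorem $V(-1)$ is pure of weight $a-2b+2\neq0$. Apply Theorem 3(a).

\section{Proof of the Main Theorems}

Write $G=G_S$ and $H=G_{\infty,S}$. Let $S'$ be the set of $v\in S$ with $v\nmid p\infty$, and choose Frobenius elements $F_v$ for $v\in S'$. The letter $S_0$ denotes a finite subset of $S$ containing $S\smallsetminus S'$. Put $M=\Lambda\otimes T$ and $M_n=\Lambda_n\otimes T$, with $g(\lambda\otimes t)=\lambda g^{-1}\otimes gt$. Thus $M_1=A[p]$. Let $\A_n$ be the module coinduced from $A[p^n]$ along $G_S(k_n)\subseteq G$, and let $\A=\varinjlim\A_n$. Then $\A^\vee$ is $\Lambda$-free of rank $r$ with $\Lambda$-dual $M$, and Shapiro's lemma gives
$$
\HH^i=\varprojlim_nH^i(G,M_n),\qquad X_j=H^j(G,\A)^\vee .
$$

We recall where \eqref{ss} comes from. Take a projective resolution of $A^\vee$ by compact right $\Z_p[[G]]$-modules, and let $P_\bullet$ be its complex of $H$-coinvariants. It consists of projective $\Lambda$-modules and has homology $X_j$. As $A^\vee$ is $\Z_p$-free with dual $T$, the complex $\Hom_\Lambda(P_\bullet,N)$ computes $H^*(G,N\otimes T)$ for $N=\Lambda$ or $\Lambda_n$. So we have spectral sequences, natural in $N$,
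\begin{equation}\label{ssN}
\Ext^i_\Lambda(X_j,N)\Rightarrow H^{i+j}(G,N\otimes T).
\end{equation}
Passing to the limit in the complexes gives exact sequences
\begin{equation}\label{mil}
\begin{gathered}
0\to\limone\Ext^{i-1}_\Lambda(X,\Lambda_n)\to E^i(X)\to\bar E^i(X)\to0,\\
0\to\limone H^{i-1}(G,M_n)\to H^i(G,M)\to\HH^i\to0,\\
0\to\limone H^{i-1}(G_S(k_n),T)\to H^i(G,M)\xrightarrow{\alpha}\varprojlim H^i(G_S(k_n),T)\to0.
\end{gathered}
\end{equation}

We use the following standard facts. Here $B$ is a finite $p$-primary $G$-module, and $\Sha^i(B)$ is the group of classes in $H^i(G,B)$ which are trivial at all $v\in S$.

\medskip\noindent
\textbf{(A)} The groups $H^i(G,B)$ are countable, and finite if $S$ is finite. For $i\geq3$ one has $H^i(G,B)=\bigoplus_{v\text{ real}}H^i(k_v,B)$. The group $\Sha^2(B)$ is dual to $\Sha^1(B^\vee(1))$, and $H^2(G,B)\to\bigoplus_{v\in S'}H^2(k_v,B)$ is surjective. (Poitou--Tate; see \cite{Mi}, I \S4, or \cite{NSW}, VIII \S\S3, 6.)

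\medskip\noindent
\textbf{(B)} If $B$ is unramified outside $S_0$, there is a functorial exact sequence
\begin{multline*}
0\to H^1(G_{S_0},B)\to H^1(G,B)\xrightarrow{(\partial_v)}\bigoplus_{v\in S\smallsetminus S_0}B(-1)^{F_v}\\
\to H^2(G_{S_0},B)\to H^2(G,B)\to\bigoplus_{v\in S\smallsetminus S_0}H^2(k_v,B).
\end{multline*}
This is the localization sequence of \cite{So}, III.1, combined with \cite{Mi}, II 2.9. It extends to direct limits of such $B$.

\medskip\noindent
\textbf{(C)} A tower of countable abelian groups has vanishing $\limone$ if and only if it satisfies the Mittag-Leffler condition (Gray \cite{Gr}).

\hd{Lemma 8} {\itshape The maps $\alpha$ and $\beta$ are bijective in degrees $\neq2$. In degree $2$ they are surjective, and $\beta\alpha$ has kernel $\N=\limone H^1(G,M_n)$.}

\hd{Proof} By \eqref{mil} it suffices to show that $H^i(G,M_n)$ is a Mittag-Leffler tower for $i\neq1$. For $i\neq1,2$ its terms are finite. A class in $H^2(G,M_n)$ which is trivial at the real places maps to zero in $H^3(G,\ker(M_m\to M_n))$, by (A). Hence the images of all $H^2(G,M_m)$, $m\geq n$, contain one fixed subgroup of finite index, and they stabilize.

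\bigskip
Theorem 1(a) is a case of the next result, in which $\G$ need not be a Lie group. Put $\N'=\ker(E^1(X_1)\to\bar E^1(X_1))$.

\hd{Theorem 9} {\itshape Suppose that for every $n$ there is $m\geq n$ such that the map $\Ext^2_\Lambda(X_0,\Lambda_m)\to\Ext^2_\Lambda(X_0,\Lambda_n)$ has finite image. Let $D$ be the intersection of $\N$ with the image of the edge map $E^2(X_0)\to H^2(G,M)$. Then there is an exact sequence
$$
0\to D\to\N\to\N'\to0 .
$$
Dividing the terms in position $(1,1)$ of \eqref{ss} by $\N'$ gives a spectral sequence. Its $E_\infty$-terms, with $E_\infty^{2,0}$ replaced by $E_\infty^{2,0}/D$, are the graded pieces of filtrations on the $\HH^n$.}

\hd{Proof} Let $H^2(G,M)\supseteq\Phi^1\supseteq\Phi^2$ be the filtration given by \eqref{ss}. Thus $H^2(G,M)/\Phi^1\subseteq E^0(X_2)$,
$$
\Phi^1/\Phi^2=\ker\bigl(d_2:E^1(X_1)\to E^3(X_0)\bigr),
$$
and $\Phi^2$ is the image of $E^2(X_0)$. The analogous statements hold for \eqref{ssN} with $N=\Lambda_n$. Since $E^0(X_2)=\bar E^0(X_2)$, naturality shows that $\N\subseteq\Phi^1$. It also shows that $\N$ maps to $\N'$, and the kernel of this map is $\N\cap\Phi^2=D$.

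Let $x\in\N'$. Then $d_2x$ lies in the kernel of $E^3(X_0)\to\bar E^3(X_0)$, which is zero by \eqref{mil} and the hypothesis. So $x$ lifts to some $y\in\Phi^1$. As $x$ vanishes in $\Ext^1_\Lambda(X_1,\Lambda_n)$, the image of $y$ in $H^2(G,M_n)$ has a nonempty preimage $Z_n$ in $\Ext^2_\Lambda(X_0,\Lambda_n)$. The sets $Z_n$ form a tower, and the image of $Z_m$ in $Z_n$ is finite for large $m$. Hence $\varprojlim Z_n\neq\emptyset$. Lift an element of this set to $z\in E^2(X_0)$. Subtracting the image of $z$ from $y$, we get an element of $\N$ which maps to $x$. This proves the exact sequence.

No differential arrives at position $(1,1)$, and the only one which leaves it kills $\N'$. So we do obtain a spectral sequence. The filtration induced on $\HH^2=H^2(G,M)/\N$ has the graded pieces
$$
H^2(G,M)/\Phi^1,\qquad \Phi^1/(\Phi^2+\N)=(\Phi^1/\Phi^2)/\N',\qquad\Phi^2/D .
$$
Lemma 8 takes care of the other degrees.

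\bigskip
If $\G$ is a $p$-adic Lie group, all $\Ext^i_\Lambda(X_0,\Lambda_n)$ are finite. So Theorem 9 and \eqref{van} give Theorem 1(a) and (b), apart from the examples. We also get the following variant. It applies, for instance, when $\G$ is open in $GL_2(\hat\Z)$.

\hd{Corollary 10} {\itshape If $\G$ has a closed normal subgroup $\mathcal K$ which is a $p$-adic Lie group of dimension $\geq3$, then the spectral sequence described in Theorem 1(a) exists and converges to $\HH^{i+j}$, for all $S$ and $A$.}

\hd{Proof} As a module over $R=\Z_p[[\mathcal K]]$, the ring $\Lambda$ is a product of copies of $R$. By \eqref{van}, the finite groups $\Ext^i_R(X_0,\Lambda_n)$ have limit zero for $i\leq2$. So these towers are essentially zero: each term receives a zero transition map. By the spectral sequence
$$
H^a(\G/\mathcal K,\Ext^b_R(X_0,\Lambda_n))\Rightarrow\Ext^{a+b}_\Lambda(X_0,\Lambda_n),
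$$
the towers $\Ext^i_\Lambda(X_0,\Lambda_n)$, $i\leq2$, are essentially zero too. Hence Theorem 9 applies, and $E^2(X_0)=0$ by \eqref{mil}.

\bigskip
For the rest of this section, except in the proof of Theorem 3(a), $\G$ is a $p$-adic Lie group. Replacing $k$ by $k_0$ preserves each of R.1--R.3 and does not change the $X_j$. Nor does it change the groups in \eqref{ab}, the $E^i(X)$ or the $\bar E^i(X)$, because $\Lambda$ is coinduced from the Iwasawa algebra of $k_\infty/k_0$. So \emph{we assume $k=k_0$}. Then $\Lambda$ is local with residue field $\Lambda_1=\F_p$.

Let $v\in S'$. If $v$ does not split completely in $k_\infty$, its local degree is $p^\infty$, and $H^2(k_v,\A)=0$. If it does, then $H^2(k_v,\A)^\vee=H^2(k_v,A)^\vee\otimes\Lambda$, which is free because $H^2(k_v,A)$ is divisible. Therefore $W=\prod_{v\in S'}H^2(k_v,\A)^\vee$ is projective. By (A) there is an exact sequence
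\begin{equation}\label{WZ}
0\to W\to X_2\to Z\to0,
\end{equation}
where $Z^\vee$ consists of the classes in $H^2(G,\A)$ which are trivial at all $v\in S'$.

\hd{Lemma 11} {\itshape Each of R.1--R.3 implies that $Z$ is finitely generated.}

\hd{Proof} Assume R.1, and let $\A$ be unramified outside $S_0$. By (B), $Z^\vee$ lies in the image of $H^2(G_{S_0},\A)$, which is cofinitely generated (\cite{Ja2}, \S3).

Assume R.3. The groups $H^2(k_v,\A)$ for $v\mid p\infty$ are cofinitely generated. So by (A) it suffices to show that $\varprojlim\Sha^1(\A_n^\vee(1))$ is finitely generated. By Chebotarev's theorem, a class in $\Sha^1(\A_n^\vee(1))$ restricts to zero on the subgroup of $G$ which acts trivially on $\A_n^\vee(1)$. Hence the limit embeds into $H^1(\mathcal L,\A^\vee(1))$, where $\mathcal L=\Gal(k_\infty(A,\mu_{p^\infty})/k)$. The compact $p$-adic Lie group $\mathcal L$ has a finite number $s$ of topological generators, so this module is a subquotient of $\Lambda^{rs}$.

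Assume R.2. We show that $X_2$ itself is finitely generated. Let $\Omega=\F_p[[\Gal(k_{cyc}/k)]]=\Lambda/\mathfrak a$. After removing a contractible summand from $P_\bullet$ we may assume that it is minimal, that is, $\Hom(P_j,\F_p)=H^j(G,A[p])$. Each $P_j$ is a product of copies of $\Lambda$, and $P_3$ is finitely generated by (A). We have
$$
H_2(P_\bullet\hat\otimes_\Lambda\Omega)=H^2(G_S(k_{cyc}),A[p])^\vee .
$$
Let $A[p]$ be unramified outside $S_0$. Every finite prime has local degree $p^\infty$ in $k_{cyc}$. So (B) embeds the last module into $H^2(G_{S_0}(k_{cyc}),A[p])^\vee$. This is finitely generated over $\Omega$, since its coinvariants are finite by Hochschild--Serre. Hence the kernel of $P_2\hat\otimes\Omega\to P_1\hat\otimes\Omega$ is a torsion-free $\Omega$-module of finite rank, and its projection to a suitable finite set of coordinates is injective. In other words, $P_2=\Lambda^s\times P'$ with $P'\hat\otimes\Omega\to P_1\hat\otimes\Omega$ injective.

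Now $\mathfrak a=\Lambda\mathfrak n=\mathfrak n\Lambda$, where $\mathfrak n$ is the maximal ideal of $\Z_p[[\Gal(k_\infty/k_{cyc})]]$. So the left $\Lambda$-module $\mathfrak a^m/\mathfrak a^{m+1}$ is induced from $\mathfrak n^m/\mathfrak n^{m+1}$, and is a finite direct sum of copies of $\Omega$. Therefore $P'\to P_1$ is injective on all graded pieces of the $\mathfrak a$-adic filtration. As $\bigcap\mathfrak a^m=0$, it is injective. Thus $\ker(P_2\to P_1)$ embeds into $\Lambda^s$, and its quotient $X_2$ is finitely generated.

\hd{Proof of Theorem 1(c)} Consider \eqref{ssN} for $N=\F_p$, and write $e^{i,j}=\Ext^i_\Lambda(X_j,\F_p)$. For $j=0$, and for $j\geq3$ by (A), the module $X_j$ is finitely generated, so $e^{i,j}$ is finite. By \eqref{WZ} and Lemma 11, $e^{i,2}$ is finite for $i\geq1$. Next consider
$$
H^2(G,A[p])\to e^{0,2}\to\Hom(W,\F_p)=\bigoplus_vH^2(k_v,A)[p],
$$
where the first arrow is the edge map and $v$ runs over the primes of $S'$ which split completely in $k_\infty$. The composite is localization followed by the surjections $H^2(k_v,A[p])\to H^2(k_v,A)[p]$. It is surjective by (A). The second arrow has the finite kernel $\Hom(Z,\F_p)$. So the edge map has finite cokernel, and $d_2:e^{0,2}\to e^{2,1}$ has finite image.

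Let $i\geq2$. All differentials into and out of position $(i,1)$ now have finite image, and $H^{i+1}(G,A[p])$ is finite. So $e^{i,1}$ is finite.

We have shown that $e^{i,j}$ is finite outside the three excluded positions. For such $(i,j)$, the term $R_i$ of a minimal projective resolution of $X_j$ is finitely generated. Then every submodule of $\Hom(R_i,\Lambda)$ is finitely generated and closed. Hence $E^i(X_j)$ is finitely generated and equal to $\bar E^i(X_j)$. Since $E^0=\bar E^0$, this proves (c).

\bigskip
For Theorems 2 and 3 we must pass from local to global $\limone$-terms. A topological module is called Polish if it is separable and completely metrizable. Countable inverse limits of countable discrete modules are examples.

\hd{Lemma 12} {\itshape Let $(Y_n)$ be a tower of Polish $\Lambda$-modules.

{\rm(a)} If $\limone Y_n$ is finitely generated, it is zero.

{\rm(b)} Let $0\to K_n\to Y_n\to B_n\to Q_n$ be an exact sequence of towers of $\Lambda$-modules. Suppose that $K_n$ and $Q_n$ are finitely generated over $\Z_p$ and that $\varprojlim Q_n$ is finitely generated over $\Lambda$. Then $\limone Y_n=0$ if and only if $\limone B_n=0$.}

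\hd{Proof} (a) The group $\limone Y_n$ is the cokernel of a continuous endomorphism $f$ of $Y=\prod Y_n$. The image of $f$ contains $\bigoplus Y_n$, so it is dense. By assumption $f$ extends to a continuous surjection $Y\oplus\Lambda^s\to Y$. A continuous surjective homomorphism of Polish groups is open (\cite{BK}, 1.2.6). The preimage of $f(Y)$ is $Y\oplus I$ for a submodule $I$ of $\Lambda^s$, and $I$ is closed since $\Lambda$ is noetherian. So $f(Y)$ is closed, and $f(Y)=Y$.

(b) Let $Q'_n$ be the image of $B_n$ in $Q_n$. Since $\limone$ vanishes on towers of compact modules, there is an exact sequence $\varprojlim Q'_n\to\limone Y_n\to\limone B_n\to0$. Now apply (a).

\bigskip
Put $L=M(-1)$ and $L_n=M_n(-1)$, and write $\pi_n$ for the projections to $L_n$. For $g\in G$ we have
\begin{equation}\label{inv}
L^g=\Lambda\otimes T(-1)^g\ \text{ if }g\in H,\qquad L^g=0\ \text{ if }g\notin H.
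\end{equation}
Indeed, let $g\notin H$. A positive power of $g$ acts trivially on $T(-1)/p^n$ and still has infinite order in $\G$. An element of $\Z/p^n[[\G]]$ invariant under it is zero, because each coefficient at a finite level is a sum of coefficients at a higher level, taken over orbits of arbitrarily large $p$-power length. So $L^g\subseteq p^nL$ for all $n$.

By \eqref{inv}, and because $L^g$ is the limit of the finite groups $L_m^g$, we get for fixed $g$ and $n$
\begin{equation}\label{ord}
\#\pi_nL^g=(\#\Lambda_n)^{\delta(g)},\qquad\pi_nL_m^g=\pi_nL^g\ \text{ for large }m.
\end{equation}
Let $U$ be the image of $\HH^1$ in $H^1(G,M_1)$.

\hd{Lemma 13} {\itshape Suppose that $\N=0$, and let $F_\nu\to g$ be a Frobenius sequence at the primes $v_\nu$. Then $\pi_1L^g\subseteq\partial_{v_\nu}(U)$ for almost all $\nu$, the residues being formed with respect to $F_\nu$.}

\hd{Proof} By (C), $U$ is the image of $H^1(G,M_m)$ for some $m$. By (A) and (B) the map $(\partial_v)$ on $H^1(G,M_m)$ has finite cokernel, so $\partial_v:H^1(G,M_m)\to L_m^{F_v}$ is surjective for almost all $v$. For large $\nu$ we have $L_m^{F_\nu}=L_m^g$. Hence $\partial_{v_\nu}(U)=\pi_1L_m^g\supseteq\pi_1L^g$.

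\hd{Proof of Theorem 2} By Lemma 8, (i) means $\N=0$, and (ii) means $\N'=0$. These are equivalent by Theorem 9 and Lemma 12(a), since $D$ is finitely generated.

Next we note that (iii) implies the following statement.
\begin{equation}\label{unif}
\text{For every $n$ there is $m$ with }\ \pi_nL_m^{F_v}=\pi_nL^{F_v}\ \text{ for all }v\in S'.
\end{equation}
If not, choose for each $m$ a prime $v_m$ at which the equality fails. By \eqref{ord} each prime occurs only finitely often. So a subsequence of the $F_{v_m}$ is a Frobenius sequence, say with limit $g$. Choose $m_0$ with $\pi_nL_{m_0}^g=\pi_nL^g$. For large $m$ in the subsequence, and $F=F_{v_m}$,
$$
\pi_nL^F\subseteq\pi_nL_m^F\subseteq\pi_nL_{m_0}^F=\pi_nL^g .
$$
The outer groups have the same order by (iii) and \eqref{ord}, a contradiction.

\smallskip
\emph{Case R.1.} Let $M$ be unramified outside $S_0$. If (iii) holds, then by \eqref{unif} the tower $\bigoplus_{v\in S\smallsetminus S_0}L_n^{F_v}$ is Mittag-Leffler. The module $\varprojlim H^2(G_{S_0},M_n)$ is finitely generated by Jannsen's theorem. So $\N=0$ by (B) and Lemma 12(b).

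Conversely let $\N=0$, and let $F_\nu\to g$ be a Frobenius sequence. For $v\notin S_0$ the residue is defined on all $H^1(G,M_n)$, so $\partial_v(U)\subseteq\pi_1L^{F_v}$. Lemma 13 and \eqref{ord} give $\delta(g)\leq\delta(F_\nu)$ for large $\nu$. The opposite inequality holds because $\delta$ is upper semicontinuous.

\smallskip
\emph{Case R.2.} Here $\delta(F_v)=0$ for all $v\in S'$. Assume (iii), take $n$ and $m$ as in \eqref{unif}, and let $M_m$ be unramified outside $S_0$. The classes in the image of $H^1(G,M_m)\to H^1(G,M_n)$ have no residues outside $S_0$. So this image lies in the finite group $H^1(G_{S_0},M_n)$. The tower is therefore Mittag-Leffler, and $\N=0$.

For the converse we use the familiar fact that universal norms are unramified (cf.\ \cite{Ru}, App.~B). Let $A[p]$ be unramified at $v\in S'$. The map $M\to M_1$ factors through $\Omega\otimes T$, with $\Omega$ as in Lemma 11. This module is unramified at $v$, and $(\Omega\otimes T(-1))^{F_v}=0$ as in \eqref{inv}. So $\partial_v(U)=0$. If $\N=0$, Lemma 13 now gives $\delta(g)=0$ for the limit $g$ of every Frobenius sequence, which is (iii).

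\smallskip
\emph{Case R.3.} If $G$ acts on $L$ through a finite quotient, R.1 holds. Otherwise we show that (i) and (iii) both fail. There are elements of $G$ arbitrarily close to $1$ which act nontrivially on some $L_m$. So by Chebotarev's theorem there are a Frobenius sequence $F_\nu\to1$ and integers $m_\nu$ such that $L_{m_\nu}$ is unramified at $v_\nu$ and $F_\nu$ acts nontrivially on it. By \eqref{inv}, $\delta(F_\nu)<r=\delta(1)$, so (iii) fails. By Nakayama's lemma,
$$
\partial_{v_\nu}(U)\subseteq\pi_1L_{m_\nu}^{F_\nu}\neq L_1 .
$$
Hence $\N\neq0$ by Lemma 13.

The last assertion of the theorem is Example 16 below.

\hd{Proof of Theorem 3} By \eqref{mil} and Lemma 8, $\alpha$ is bijective in all degrees if and only if $\limone H^1(G_S(k_n),T)=0$. Put $C_n=\Z_p[\Gal(k_n/k)]\otimes T(-1)$, and let $k_n(A)/k$ be unramified outside $S_0$. Apply (B) to $C_n(1)/p^m$ and pass to the limit over $m$. As the cohomology groups of $G_{S_0}$ are finite, we get an exact sequence
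\begin{multline}\label{locT}
0\to H^1(G_{S_0}(k_n),T)\to H^1(G_S(k_n),T)\\
\to\widehat{\bigoplus}_{v\in S\smallsetminus S_0}C_n^{F_v}\to H^2(G_{S_0}(k_n),T),
\end{multline}
where the hat denotes $p$-adic completion.

(a) For fixed $n$ almost all $C_n^{F_v}$ vanish. So $H^1(G_S(k_n),T)$ is finitely generated over $\Z_p$, and the $\limone$ is zero.

(b) Again $k=k_0$, and one $S_0$ works for all $n$. By Lemma 12(b) the question is whether $\limone$ vanishes on the third terms of \eqref{locT}. This $\limone$ is the cokernel of an endomorphism of their product, which is $p$-adically complete, so it vanishes if and only if it does modulo $p$. By (C) this means that the tower $B_n=\bigoplus_vC_n^{F_v}/p$ is Mittag-Leffler. The primes which split completely in $k_\infty$ contribute surjective transition maps, and we omit them.

Fix $n$ and a power $q\geq[k_n:k]$ of $p$ with $(p-1)q>r$. Let $f$ be the order of $F_v$ in $\Gal(k_m/k)$, where $m\geq n$. We claim that $C_m^{F_v}/p\to C_n^{F_v}/p$ is zero if $f>q$. The source is generated by the sums $\sum_{0\leq i<f}F_v^i(\sigma\otimes t)$ with $\sigma\in\Gal(k_m/k)$, $t\in T(-1)$ and $F_v^ft=t$. A $p$-power root of unity of degree $\leq r$ over $\Q_p$ has order dividing $q$, so $F_v^qt=t$. Hence such a sum maps to $f/q$ times the invariant element $\sum_{0\leq i<q}F_v^i(\sigma\otimes t)$ of $C_n$. This proves the claim.

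Suppose that no prime of $\Sigma$ splits completely in $k_n$, for some and hence all large $n$. If $C_n^{F_v}\neq0$, then $F_v$ is nontrivial on $k_n$, for otherwise $v$ would be such a prime. The $q$-th powers of the elements of $\G$ which are nontrivial on $k_n$ form a compact set not containing $1$. So for large $m$ we have $f>q$ for all these $v$ at once. Then $B_m\to B_n$ is zero, and the tower is Mittag-Leffler.

Suppose instead that for every $m$ some $v\in\Sigma$ splits completely in $k_m$. For large $m$ such a $v$ lies outside $S_0$. The $v$-component of $B_m$ maps onto $T(-1)^{F_v}/p\neq0$, whereas by the claim the $v$-component at a sufficiently high level maps to zero. So the images of the $B_m$ in $B_1$ do not stabilize.

\section{Three counterexamples}

The first two examples show that the dimensions $1$ and $2$ must be excluded in Theorem 1(a). In both, $S$ is the set of all primes, $\G\cong\Z_p^d$, $k_\infty\supseteq k_{cyc}$, and $M$ is unramified outside $S_0=\{v\mid p\infty\}$.

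In this situation $E^0(X_1)$ does not change if $S$ is replaced by $S_0$. Indeed, by (B) the kernel of the surjection $X_1\to H^1(G_{S_0},\A)^\vee$ is a quotient of the product of the modules $(\A(-1)^{F_v})^\vee$, whose $\Lambda$-duals $L^{F_v}$ vanish by \eqref{inv}. So the cokernel of $d_2:E^0(X_1)\to E^2(X_0)$ does not change either, and
\begin{equation}\label{edge}
E_\infty^{2,0}\cong\operatorname{im}\bigl(E^2(X_0)\to H^2(G_{S_0},M)\bigr).
\end{equation}

\hd{Example 14} {\itshape For every odd $p$ there are data with $d=1$ and $D\cong\Z/p$, for which no spectral sequence with the initial terms of Theorem 1 converges to the $\HH^n$.}

\hd{Proof} Take distinct primes $\ell_1,\ell_2\equiv1\bmod p$. Let $K$ be the compositum of the subfields of degree $p$ of $\Q(\mu_{\ell_1})$ and $\Q(\mu_{\ell_2})$, and let $k\subset K$ be a subfield of degree $p$ in which both primes ramify. Then $K$ is totally real and $K/k$ is unramified of degree $p$. Let $k_\infty=k_{cyc}$, and let $T=\Z_p[\zeta_p]$, with a generator of $\Gal(K/k)$ acting as $\zeta_p$. Since $K\cap k_\infty=k$, we have $X_0\cong\Z/p$ and $E^2(X_0)\cong\Z/p$.

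By Iwasawa's theorem, $H^1(G_{S_0}(K_{cyc}),\Q_p/\Z_p)$ is cotorsion for totally real $K$ (\cite{NSW}, 11.3.2). Restriction from $k_\infty$ to $K_{cyc}$ has finite kernel on $H^1(-,A)$. So $H^1(G_{S_0},\A)$ is cotorsion, and $E^0(X_1)=0$. Hence in any spectral sequence with our initial terms, $E_2^{2,0}\cong\Z/p$ embeds into the abutment. It remains to show that $\HH^2$ has no $p$-torsion.

By Chebotarev's theorem, $\Sha^1(M_n^\vee(1))$ is contained in the first cohomology group of $\Gal(Kk_n(\mu_{p^n})/k)$ with values in $M_n^\vee(1)$. This vanishes, because complex conjugation is central and acts as $-1$. By (A), $\HH^2$ embeds into $\prod_{v\nmid\infty}H^2(k_v,M)$. By local duality $H^2(k_v,M)$ is, as a $\Z_p$-module, a finite sum of copies of the coinvariants $T(-1)_{H_v}$, where $H_v\subseteq H$ is a decomposition group. For $v\nmid p$ the group $H_v$ acts through its unramified quotient, which has order prime to $p$, so the coinvariants are torsion-free. For $v\mid p$ the inertia subgroup of $H_v$ acts trivially on $T$ and nontrivially on $\mu_p$, so the coinvariants vanish.

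\hd{Example 15} {\itshape Let $p=3$, $k=\Q(\sqrt{257},\sqrt{-3})$ and $A=\mu_{3^\infty}$. There is a $\Z_3^2$-extension $k_\infty\supset k_{cyc}$ of $k$ with $D\neq0$.}

\hd{Proof} The field $F=\Q(\sqrt{257})$ has class number $3$. So the inverse limit $Y$ of the $3$-class groups in the totally ramified tower $F_{cyc}/F$ is nonzero. It is finite, because Greenberg's conjecture at $3$ has been verified for the real quadratic fields of conductor $<10^4$ in which $3$ does not split (\cite{KS}; see also \cite{IS}). The prime $3$ is inert in $F$. So each layer $F'$ has one prime above $3$, and it is principal, as it comes from $\Q_{cyc}$. Hence $H^2(G_{S_0}(F'),\Z_3(1))$ is the $3$-class group of $F'$.

Put $\Gamma=\Gal(k_{cyc}/k)$ and $R=\Z_3[[\Gamma]]$. As $[k:F]=2$, the module $Y$ is a direct summand of $H^2(G_{S_0},R(1))$. Since $\mu_{3^\infty}\subset k_{cyc}$, the module $H^2(G_{S_0},R)$ is a twist of the latter. So it has a nonzero finite submodule, and thus a $\Gamma$-invariant element $c\neq0$. By the cohomology sequence of
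$$
0\to R\xrightarrow{\gamma-1}R\to\Z_3\to0,
$$
where $\gamma$ generates $\Gamma$, the class $c$ is the coboundary of a homomorphism $\varphi:G_{S_0}\to\Z_3$. Let $k_\infty$ be the compositum of $k_{cyc}$ and the fixed field of $\ker\varphi$. Then $c$ is inflated from $H^2(\G,R)$. In particular $\G\cong\Z_3^2$, and so $H^2(\G,\Lambda)\to H^2(\G,R)$ is surjective. Therefore the inflation $H^2(\G,\Lambda)\to H^2(G_{S_0},\Lambda)$ is nonzero.

Now $M=\Lambda(1)$ is isomorphic to $\Lambda$ as a $\G$-module, $E^2(X_0)=H^2(\G,M)$, and the edge map is inflation. By \eqref{edge}, $E_\infty^{2,0}\neq0$. On the other hand, $E^2(X_0)\to\HH^2$ is the limit of the maps
$$
H^2(\Gal(k_\infty/k'),\Z_3(1))\to T_3\Br(k').
$$
The source is finite, since $\Gal(k_\infty/k')$ is abelian and acts nontrivially, and the target is torsion-free. So these maps vanish, and $D=E_\infty^{2,0}$.

\hd{Example 16} {\itshape For $p=5$ and $k=k_\infty=\Q$ there are $S$ and an infinitely ramified $A$ such that condition {\rm(iii)} of Theorem 2 holds and {\rm(i)} fails.}

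\hd{Proof} Let $\chi$ be the cyclotomic character and $\eta,\eta'$ the characters of $\Q(\sqrt2)$ and $\Q(\sqrt3)$. Let $C_\pm$ be the set of Galois elements $g$ with
$$
\chi(g)\equiv2\bmod5,\qquad\eta(g)=\pm1,\qquad\eta'(g)=\mp1 .
$$
Let $S_0=\{2,3,5,\infty\}$, let $S_\pm$ be the set of primes outside $S_0$ with Frobenius in $C_\pm$, and put $S=S_0\cup S_+\cup S_-$. The character $\eta\eta'\chi^{-1}$ is odd. So by the global Euler characteristic formula there is an extension of $G_{S_0}$-modules
$$
0\to\Z_5(\eta)\to T_2\to\Z_5(\eta'\chi)\to0
$$
such that $V_2=T_2\otimes\Q_5$ does not split. Put $T_1=\Z_5(\eta\chi)$ and $N=\Hom(T_2,T_1)$.

For $v\in S_+$ we have $N(-1)^{F_v}\cong\Z_5$. By \eqref{locT}, the residues of $H^1(G_{S_0\cup S_+},N)$ form a closed submodule of $\widehat\bigoplus_{v\in S_+}\Z_5$ with finitely generated quotient. Only finitely many coordinates vanish identically on it. So by Baire's theorem there is a class $a$ with $\partial_va\neq0$ for almost all $v\in S_+$. Let $0\to T_1\to T\to T_2\to0$ be the extension with class $a$.

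The constituents of $V(-1)$ are $\eta$, $\eta\chi^{-1}$ and $\eta'$. Hence $\delta=1$ on the closed set $C_+\cup C_-$, and (iii) holds.

Let $x$ be a cocycle whose class lies in the image of $H^1(G_S,T)\to H^1(G_S,T_2)$. Then $a\cup x=0$. For $v\in S_+$ the space $H^1(\Q_v,V_2)$ has dimension one, and $T_1=\Z_5(1)$ over $\Q_v$. By local duality, $x$ is trivial in $H^1(\Q_v,V_2)$ whenever $\partial_va\neq0$. Thus
$$
x(g)\in(g-1)V_2=\ker(g+\chi(g))
$$
for all Frobenius elements $g$ at almost all $v\in S_+$. By density this holds for all $g\in C_+$. Fix such a $g$, and let $J=\ker(G_S\to G_{S_0})$. For $h\in J$ the element $x(h)=x(hg)-x(g)$ lies in the line $\ker(g+\chi(g))$, which is complementary to $\Q_5(\eta)$. The span of $x(J)$ is $G_S$-stable and $V_2$ does not split, so $x(J)=0$. That is, $x$ is unramified outside $S_0$.

For $w\in S_-$ the element $F_w$ acts as $-1$ on $T_1(-1)$, so $(T/5)(-1)^{F_w}$ injects into $(T_2/5)(-1)^{F_w}$. It follows that $\partial_w(U)=0$ for all $w\in S_-$. But a Frobenius sequence taken from $S_-$ has a limit $g$ with $\delta(g)=1$. By Lemma 13, $\N\neq0$, and (i) fails.

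\begin{thebibliography}{99}

\bibitem{BK} H. Becker, A. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge, 1996.

\bibitem{FK} T. Fukaya, K. Kato, A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory, Amer. Math. Soc. Transl. Ser. 2, \textbf{219} (2006), 1--85.

\bibitem{Gr} B. Gray, Spaces of the same $n$-type, for all $n$, Topology \textbf{5} (1966), 241--243.

\bibitem{IS} H. Ichimura, H. Sumida, On the Iwasawa invariants of certain real abelian fields II, Internat. J. Math. \textbf{7} (1996), 721--744.

\bibitem{Ja1} U. Jannsen, Iwasawa modules up to isomorphism, Adv. Stud. Pure Math. \textbf{17} (1989), 171--207.

\bibitem{Ja2} U. Jannsen, A spectral sequence for Iwasawa adjoints, M\"unster J. Math. \textbf{7} (2014), 135--148; arXiv:1307.6547.

\bibitem{KS} J. Kraft, R. Schoof, Computing Iwasawa modules of real quadratic number fields, Compositio Math. \textbf{97} (1995), 135--155.

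\bibitem{LS} M. F. Lim, R. Sharifi, Nekov\'a\v r duality over $p$-adic Lie extensions of global fields, Doc. Math. \textbf{18} (2013), 621--678; arXiv:1104.1230.

\bibitem{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

\bibitem{Ne} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{Ru} K. Rubin, \emph{Euler systems}, Ann. of Math. Stud. 147, Princeton, 2000.

\bibitem{So} C. Soul\'e, $K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale, Invent. Math. \textbf{55} (1979), 251--295.

\bibitem{TV} O. Thomas, O. Venjakob, On spectral sequences for Iwasawa adjoints \`a la Jannsen for families, arXiv:1710.10840.

\bibitem{Va} D. Vauclair, Sur la dualit\'e et la descente d'Iwasawa, Ann. Inst. Fourier \textbf{59} (2009), 691--767; arXiv:0810.2318.

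\end{thebibliography}
\end{document}
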